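# Reachability Analysis of Linear Time-Varying Systems Without the Wrapping Effect Using Zonotopes of Bounded Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Set propagation with a representation of bounded size has to simplify the set again and again, and the resulting errors compound. This is the wrapping effect. It can be avoided for time-invariant linear systems, but for time-varying systems the known guarantees either deteriorate or require more memory as the horizon grows. We prove that neither is necessary. We first give an update rule for parallelotopes whose output is contained in the exact reachable set scaled by $9^n/3$, where $n$ is the dimension. This holds at every step and for arbitrary system matrices and input zonotopes. We then show that, for invertible system matrices, the factor can be lowered to $1+\varepsilon$ with a number of generators that depends only on $n$ and $\varepsilon$. Both algorithms are deterministic, need no stability assumption or knowledge of future data, and also return inner-approximations. No method based on ellipsoids has such a guarantee, even in the plane. For fixed $n$, our number of generators is $\varepsilon^{-(n-1)}$ up to logarithms, and every method that splits and merges generators needs $\Omega(\varepsilon^{-(n-1)/2})$. As consequences, we obtain reduction errors for automated verification that are independent of the step size and the horizon, and enclosures of nonlinear systems that remain accurate for all time near a stable trajectory.

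**Index Terms.** Reachability analysis, wrapping effect, zonotopes, order reduction, formal verification.

## I. Introduction

A verification tool should deliver a requested accuracy without help from an expert. Wetzlinger, Kochdumper, Bak, and Althoff [1] achieve this for linear time-invariant systems over a finite horizon. Their algorithm distributes an error budget over the horizon and raises the zonotope order whenever the budget for order reduction runs out, so its memory bound grows with the number of steps. It also relies on a wrapping-free propagation scheme for time-invariant dynamics.

Both restrictions go back to a problem as old as validated computation [2]. Each step adds new uncertainty to the set, the set must then be simplified, and later steps may amplify every simplification. We show that these errors can be kept bounded forever with a representation of fixed size.

### A. State of the Art

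Moore [2] observed that enclosing a rotating box by axis-aligned boxes causes exponential overestimation. The classical remedies are moving coordinate frames, notably Lohner's QR method [3], recursive parallelotopes [4], ellipsoids [5], and hierarchical schemes [6]; see [7] for a recent comparison. The QR method can still overestimate exponentially when the matrices vary in time [8]. Kühn's cascade reduction of zonotopes [8] slows the growth to a subexponential rate that improves with the order, but the bound still grows with the number of steps.

For time-invariant systems, Girard, Le Guernic, and Maler [9] reorder the computation so that approximated sets are never mapped again. This is the scheme behind [1], and it depends on the system matrix being constant. Otherwise one applies an order reduction in every step [10], [11], possibly chosen adaptively [12]. Boundedness of the reduced sets is known under a stability margin and for an order that is large enough for this margin [13].

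A single reduction can be very accurate: every zonotope is within a factor $1+\varepsilon$ of one with $O(n/\varepsilon^2)$ generators, as Reis and Rothvoss [14] proved, improving on Talagrand [15]. Arranging such reductions in a binary tree handles $N$ steps with a number of generators polynomial in $n$, $1/\varepsilon$, and $\log N$; see [16]. Recent streaming algorithms remove the dependence on $N$ from the number of memory words [17], [18]. They are randomized and obtain the saving by packing data into words whose length grows with $N$.

The closest idea to our second algorithm is Chan's streaming approximation of convex hulls in fixed dimension [19]. It keeps a few recent doubling phases and projects older data onto a hyperplane, and we borrow this architecture. Minkowski sums pose an additional difficulty: the errors of all generators add up, including those of arbitrarily many negligible ones.

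To our knowledge, no earlier method of bounded order has an overestimation factor that is bounded uniformly in time for all linear time-varying systems, even in the plane.

### B. Overview

Secs. II and III introduce the notation and the problem. Our contributions are the following:

- We propagate a *parallelotope* that overestimates the exact reachable set by a factor of at most $9^n/3$ at all times (Theorem 1, Sec. IV).
- We reach the factor $1+\varepsilon$ at all times with *bounded order* (Theorem 2, Sec. V).
- We show that *ellipsoids* admit no bounded factor, and that the order must be exponential in $n$ for a natural class of methods that includes ours (Sec. VI).
- We derive *horizon-independent error bounds* for verification and for nonlinear systems (Sec. VII).

Sec. VIII gives an exactly solvable example, and Sec. IX discusses the limitations.

## II. Preliminaries

### A. Notation

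The unit vectors are $e_j$, and $g_j$ is the $j$-th entry of a vector $g$. The Euclidean norm is $\|\cdot\|$, the centered ball of radius $r$ is $\mathcal B_r$, the Minkowski sum is $\oplus$, and the Hausdorff distance is $d_H$. We write $\log$ for the binary logarithm. All algorithms use exact real arithmetic; the one in Sec. V also uses logarithms, powers, and the floor function.

### B. Definitions

**Definition 1 (Zonotope).** A finite list $G$ of vectors in $\mathbb R^n$, called generators, defines the centered zonotope $\mathcal Z(G)=\bigoplus_{g\in G}[-g,g]$. Its order is $|G|/n$, and its support function is
$$h_G(y)=\sum_{g\in G}|g^\top y|.$$

We have $\mathcal Z(G')\subseteq K\mathcal Z(G)$ if and only if $h_{G'}\le Kh_G$. Changing the sign of a generator or deleting a zero generator has no effect, and we do so freely.

**Definition 2 (Split and merge).** A *split* replaces a generator $g$ by $g'$ and $g''$ with $g=g'+g''$. A *merge* replaces parallel generators $\alpha v$ and $\beta v$ by $(|\alpha|+|\beta|)v$.

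A merge leaves the support function unchanged. A split increases it by
$$0\le |g'^\top y|+|g''^\top y|-|g^\top y|\le 2\min\big(|g'^\top y|,|g''^\top y|\big). \tag{1}$$
Hence splits and merges always produce an enclosure, which comes with a linear containment certificate as in [20]. Replacing a group of generators by their bounding box in some basis, as in [8], [10], is a sequence of splits and merges.

**Definition 3 (Compressor).** A *compressor* receives vectors one at a time. It appends each vector to a stored list and then applies splits and merges. It has *size* $m$ if it stores at most $m$ vectors after each insertion. If $G$ is the input so far and $\widehat G$ the stored list, its *excess* is $h_{\widehat G}-h_G\ge0$.

## III. Problem Formulation

We consider systems
$$x_{k+1}=A_kx_k+u_k,\qquad x_0\in\mathcal X^0,\quad u_k\in\mathcal U_k,$$
where $\mathcal X^0$ and $\mathcal U_k$ are zonotopes in $\mathbb R^n$. The exact reachable sets are
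$$\mathcal R_0=\mathcal X^0,\qquad \mathcal R_{k+1}=A_k\mathcal R_k\oplus\mathcal U_k .$$
Centers can be propagated exactly and separately, so we assume that all zonotopes are centered at the origin.

**Definition 4 (Wrapping factor).** A *propagation method* learns $A_k$ and $\mathcal U_k$ only in step $k$ and computes sets with
$$\widehat{\mathcal R}_0\supseteq\mathcal X^0,\qquad \widehat{\mathcal R}_{k+1}\supseteq A_k\widehat{\mathcal R}_k\oplus\mathcal U_k. \tag{2}$$
It has *wrapping factor* $K$ if $\widehat{\mathcal R}_k\subseteq K\mathcal R_k$ for all $k$ and all admissible data.

A method with wrapping factor $K$ also provides an inner-approximation:
$$K^{-1}\widehat{\mathcal R}_k\subseteq\mathcal R_k\subseteq\widehat{\mathcal R}_k. \tag{3}$$
In particular, its enclosures stay bounded whenever the exact sets do. Since the guarantee covers all data, $A_k$ and $\mathcal U_k$ may depend on earlier outputs, as they do when a nonlinear system is linearized.

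Our goal is a finite wrapping factor, and then a factor close to one, with memory that is bounded independently of $k$.

## IV. Propagation of Parallelotopes

We store vectors $l_1,\dots,l_n$ whose nonzero members are linearly independent. A new generator is passed along this list, and each member removes one of its components.

### A. Exchange Step

Let $l$ and $g$ be vectors, let $\xi>0$, and put $r=g-\xi l$. With $\theta=\min(\xi,1)$, define
$$\lambda=1-\theta,\qquad \mu=1+\frac{\theta}{\xi},\qquad l'=\lambda l+\mu g,\qquad g'=\frac{\lambda+\mu}{1+\xi}\,r. \tag{4}$$
For $\xi\le1$ this reads $l'=(1-\xi)l+2g$. The new generator counts twice, and part of the old one is given up.

**Proposition 1 (Exchange).** *The pair $l',g'$ arises from $l,g$ by splits and merges, $l'=(1+\xi)l+\mu r$, and for all $y$,*
$$3|l'^\top y|+|g'^\top y|\le 3|l^\top y|+9|g^\top y|. \tag{5}$$

*Proof.* Since $\lambda+\mu\xi=1+\xi$, we have $l'=(1+\xi)l+\mu r$, and therefore
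$$l=\frac{l'-\mu r}{1+\xi},\qquad g=\frac{\xi l'+\lambda r}{1+\xi}.$$
Split $l$ and $g$ in this way. The multiples of $l'$ merge to $l'$, and the multiples of $r$ merge to $g'$.

The factor $\kappa=(\lambda+\mu)/(1+\xi)$ equals $(3-\xi)/(1+\xi)$ for $\xi\le1$ and $1/\xi$ for $\xi>1$. In both cases, $\kappa\le3$ and $\kappa\xi\le3\theta$. Thus
$$|g'^\top y|\le3|g^\top y|+3\theta|l^\top y|.$$
Since $\mu\le2$, we also have
$$3|l'^\top y|\le3(1-\theta)|l^\top y|+6|g^\top y|.$$
Adding the two inequalities gives (5). ∎

The coefficient of $|l^\top y|$ is the same on both sides of (5). Old generators are therefore never charged again, however many exchanges they take part in.

### B. Algorithm

The subroutine $\mathrm{absorb}(g,i)$ requires that the nonzero members of $l_i,\dots,l_n$ are linearly independent and that $g$ lies in their span. For $j=i,\dots,n$, it does the following:

- Let $\xi$ be the coefficient of $l_j$ in the expansion of $g$, with $\xi=0$ if $l_j=0$.
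- If $\xi<0$, change the signs of $g$ and $\xi$.
- If $\xi>0$, replace $(l_j,g)$ by $(l',g')$ from (4) with $l=l_j$.

After iteration $j$, the vector $g$ lies in the span of $l_{j+1},\dots,l_n$, so it ends up as zero. The identity $l'=(1+\xi)l+\mu r$ shows that the span and the linear independence are preserved.

To *insert* a vector $g$, call $\mathrm{absorb}(g,1)$ if $g$ lies in the span of the stored vectors. Otherwise some $l_j$ is zero, and we set $l_j\leftarrow g$.

**Algorithm 1 (Parallelotope propagation).** Start with $l_1=\dots=l_n=0$ and insert the generators of $\mathcal X^0$. In step $k$:

1. Replace every $l_j$ by $A_kl_j$.
2. While the nonzero members are linearly dependent, take the largest $j$ with $0\ne l_j\in\operatorname{span}(l_{j+1},\dots,l_n)$. Set $g\leftarrow l_j$ and $l_j\leftarrow0$, and call $\mathrm{absorb}(g,j+1)$.
3. Insert the generators of $\mathcal U_k$.

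After the initialization and after each step, output $\mathcal Z(l_1,\dots,l_n)$.

In line 2, the maximality of $j$ ensures the precondition of the subroutine. Each pass removes one nonzero member, and no pass is needed if $A_k$ is invertible. An absorption solves one linear system and costs $O(n^3)$ operations.

### C. Proof of Boundedness

**Theorem 1 (Order one).** *For arbitrary matrices $A_k$, Alg. 1 is a propagation method with at most $n$ generators and wrapping factor $9^n/3$. More precisely, the vectors stored at time $k$ satisfy*
$$\mathcal Z\big(3\cdot9^{-1}l_1,\dots,3\cdot9^{-n}l_n\big)\subseteq\mathcal R_k\subseteq\mathcal Z(l_1,\dots,l_n). \tag{6}$$

*Proof.* Apart from the linear map, the algorithm only appends input generators, splits, and merges. This gives (2) and the second inclusion.

For the first inclusion, let
$$V(y)=\sum_{j=1}^n3\cdot9^{-j}|l_j^\top y|.$$
Consider the quantity $V(y)+9^{1-j}|g^\top y|$ at the start of iteration $j$ of the subroutine. It does not increase from one iteration to the next. For $\xi\neq0$ this is (5) multiplied by $9^{-j}$, and for $\xi=0$ it is immediate. Hence $\mathrm{absorb}(g,i)$ increases $V(y)$ by at most $9^{1-i}|g^\top y|$.

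We now check that $V$ never exceeds the support function of the exact set. Initially both are zero. Line 1 substitutes $A_k^\top y$ for $y$ in both functions. A pass of line 2 lowers $V(y)$ by $3\cdot9^{-j}|g^\top y|$ and then raises it by at most $9^{-j}|g^\top y|$. Inserting $g$ raises $V(y)$ by at most $|g^\top y|$, which is exactly the increase of the exact support function.

This proves (6). The smallest weight in (6) is $3\cdot9^{-n}$, which yields the wrapping factor. ∎

## V. Propagation With Prescribed Accuracy

In this section, $n\ge2$ and the matrices $A_k$ are invertible, as state transition matrices of differential equations always are. Let $\Phi_0=I$ and $\Phi_{k+1}=A_k\Phi_k$. Then
$$\mathcal R_k=\Phi_k\Big(\mathcal X^0\oplus\bigoplus_{i<k}\Phi_{i+1}^{-1}\mathcal U_i\Big). \tag{7}$$
It therefore suffices to construct a compressor of bounded size with excess at most $\varepsilon h_G$. We feed it the generators of $\mathcal X^0$ and of $\Phi_{i+1}^{-1}\mathcal U_i$, and we output $\Phi_k\mathcal Z(\widehat G)$.

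We use an induction that interpolates between an easy error bound and the desired one. For a list $G$ in $\mathbb R^d$ and $1\le a\le d$, define
$$H^a_G(y)=\sum_{g\in G}\Big(\sum_{j<a}|g_jy_j|+\Big|\sum_{j\ge a}g_jy_j\Big|\Big). \tag{8}$$
Thus $H^d_G$ is the support function of the bounding box of $\mathcal Z(G)$, and $H^1_G=h_G$. We fix an accuracy parameter $\eta\in(0,1]$.

### A. Compression in Fixed Coordinates

Let $\beta=1+\eta/4$ and $\delta=(\eta/(8d))^2$. We maintain the sums $W_j=\sum_{g\in G}|g_j|$ over the input so far. A vector $z$ has a *gap* $(I,J)$ if $I$ and $J$ are nonempty, partition the support of $z$, and satisfy
$$\frac{|z_j|}{W_j}\le\delta\,\frac{|z_i|}{W_i}\qquad\text{for all } i\in I,\ j\in J. \tag{9}$$

**Algorithm 2 (Compressor $\mathrm C(d,d)$).** On input $g$:

1. Update the sums $W_j$.
2. Obtain $\bar g$ by rounding the modulus of each nonzero entry of $g$ down to an integer power of $\beta$. Split $g$ into $\bar g$ and the vectors $(g_j-\bar g_j)e_j$.
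3. While a stored vector has a gap $(I,J)$, split it into its restrictions to $I$ and to $J$.
4. Merge all parallel vectors.

**Proposition 2 (Fixed coordinates).** *Alg. 2 has excess at most $\eta H^d_G$ and size at most*
$$M(d)=3\,d!\,(2Q)^{d-1},\qquad Q=1+10\eta^{-1}\ln(8d/\eta).$$

*Proof.* We first bound the size. The ratio of two nonzero entries of a stored vector is, up to sign, a power of $\beta$. Sort the support by decreasing $|z_j|/W_j$. Since there is no gap, the ratio of two consecutive values lies in $(\delta,1]$. For given $W_j$, this leaves at most $1+\log_\beta(1/\delta)\le Q$ possible moduli for the ratio of the corresponding entries, and two signs. There are at most $3\,d!$ ordered supports. Hence at most $M(d)$ directions occur, and each is stored once.

We now bound the excess after the inputs $g^1,\dots,g^N$. Let $W_j(t)$ be the sums after $t$ inputs, and write $W_j=W_j(N)$. Since $|g_j-\bar g_j|\le\eta|g_j|/4$, the splits in line 2 contribute at most $\frac\eta2H^d_G(y)$ by (1).

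Condition (9) is invariant under scaling of $z$, and the increase in (1) is absolutely homogeneous. To account for line 3, we may therefore undo all merges and apply each split to every constituent. Vectors on a coordinate axis are never split. Every other constituent is a restriction of some $\bar g^t$.

Suppose that a restriction of $\bar g^t$ is split along $(I,J)$ at a time $s\ge t$. A minimum is at most the geometric mean, and the square root is subadditive. By (1), the split thus contributes at most
$$2\sum_{i\in I,\,j\in J}\sqrt{|\bar g^t_i\,\bar g^t_j\,y_iy_j|}.$$
By (9), together with $W_i(s)\ge W_i(t)$ and $W_j(s)\le W_j$,
$$\sqrt{|\bar g^t_i\,\bar g^t_j|}\le\sqrt{\delta W_j}\;\frac{|g^t_i|}{\sqrt{W_i(t)}}.$$
For each $t$, a pair $(i,j)$ is separated at most once. Moreover, omitting terms with $g^t_i=0$,
$$\sum_t\frac{|g^t_i|}{\sqrt{W_i(t)}}\le2\sum_t\Big(\sqrt{W_i(t)}-\sqrt{W_i(t-1)}\Big)=2\sqrt{W_i}.$$
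The total contribution of line 3 is therefore at most
$$4\sqrt\delta\sum_{i\ne j}\sqrt{W_i|y_i|\,W_j|y_j|}\le4d\sqrt\delta\sum_iW_i|y_i|=\frac\eta2H^d_G(y).\qquad∎$$

### B. Recursive Algorithm

For $a<d$, we build the compressor $\mathrm C(d,a)$ from copies of $\mathrm C(d,a+1)$ and one copy of $\mathrm C(d-1,a)$. The latter is called the *lower compressor*. It acts on the hyperplane $x_a=0$, with the remaining coordinates in their given order.

The *weight* of a vector $z$ is $|z_a|$, and the weight of a list is the sum of the weights of its members. We choose the sign of each input so that $g_a\ge0$. Let $\tilde g$ denote $g$ with its first $a-1$ entries set to zero.

The inputs of positive weight are divided into consecutive *phases* $G_0,G_1,\dots$, with weights $\omega_0,\omega_1,\dots$. Phase $0$ consists of the first such input. Phase $p\ge1$ ends with the first input that raises its weight to at least $2\omega_{p-1}$. A completed phase has the *mean direction*
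$$b_p=\frac1{\omega_p}\sum_{g\in G_p}\tilde g .$$
The first $a-1$ entries of $b_p$ vanish, and its $a$-th entry is one. Finally, let $q=\lceil\log(8/\eta)\rceil$.

**Algorithm 3 (Compressor $\mathrm C(d,a)$ for $a<d$).** Keep one additional generator, the *carry*, which is initially zero. On input $g$:

1. If $g_a=0$, pass $g$ to the lower compressor.
2. If $g$ belongs to phase $p$ and does not end it, pass $g$ to the copy of $\mathrm C(d,a+1)$ that belongs to this phase. This copy starts empty and works in the basis obtained by replacing $e_a$ with $b_{p-1}$.
3. If $g$ ends phase $p$, store it unchanged. The *block* of phase $p$ consists of $g$ and the list stored by the copy of this phase. If $p\ge q$, also *retire* the block of phase $p-q$ as follows:
   - Split each of its vectors $z$, and also the carry, into $z_ab_p$ and $z-z_ab_p$.
   - Merge the first parts to obtain the new carry.
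   - Pass the second parts, which have weight zero, to the lower compressor.

The stored list consists of at most $q+1$ blocks, including the unfinished one, together with the carry and the list of the lower compressor. The inputs of a phase are not retained: a running sum suffices to compute $\omega_p$ and $b_p$.

### C. Error Measures

Fix a time, let $G$ be the input so far, and fix $y$. Abbreviate $H=H^a_G(y)$ and $H_p=H^a_{G_p}(y)$, so that $\sum_pH_p\le H$. The triangle inequality gives, for every completed phase,
$$\omega_p\,|b_p^\top y|\le\sum_{g\in G_p}|\tilde g^\top y|\le H_p. \tag{10}$$
Thus errors along $b_p$ can be charged to phase $p$. Each phase will be charged only a bounded number of times.

In the next two propositions, we assume that $\mathrm C(d,a+1)$ has excess at most $\alpha H^{a+1}$ on every input, where $\alpha\le1$.

**Proposition 3 (Error within phases).** *The copies used in line 2, including the retired ones, create a total excess of at most $5\alpha H$. The block of a completed phase $p$ has weight at most $2\omega_p$.*

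*Proof.* Let $F_p\subseteq G_p$ be the inputs of the copy of phase $p\ge1$. Their weight is less than $2\omega_{p-1}$. In the basis used by this copy, the function $H^{a+1}$ of $F_p$ equals
$$\sum_{g\in F_p}\Big(\sum_{j<a}|g_jy_j|+g_a|b_{p-1}^\top y|+|(\tilde g-g_ab_{p-1})^\top y|\Big). \tag{11}$$
By the triangle inequality and (10), this is at most
$$H_p+4\omega_{p-1}|b_{p-1}^\top y|\le H_p+4H_{p-1}.$$
Summing over $p$ proves the first claim.

The weight of a list is its support function at $e_a$. For $y=e_a$, expression (11) equals the weight of $F_p$. The copy therefore increases the weight by a factor of at most $1+\alpha\le2$, and the last vector of the phase is stored unchanged. ∎

**Proposition 4 (Retirement error).** *The splits in line 3 create a total excess of at most $\eta H$.*

*Proof.* Retirement transfers weight to the carry without changing the total. Hence the vectors that are split at the end of phase $p$ have the same total weight as the blocks $0,\dots,p-q$. By Prop. 3 and $\omega_{i+1}\ge2\omega_i$, this weight is at most
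$$2\sum_{i\le p-q}\omega_i\le2^{2-q}\omega_p .$$
By (1) and (10), the splits create an excess of at most $2^{3-q}\omega_p|b_p^\top y|\le\eta H_p$. Summing over $p$ proves the claim. ∎

### D. Proof of Accuracy

**Theorem 2 (Arbitrary accuracy).** *For $n\ge2$ and $0<\varepsilon\le1$, there is a deterministic propagation method for invertible matrices $A_k$ with wrapping factor $1+\varepsilon$ and at most*
$$m(n,\varepsilon)=2^{O(n^2)}\Big(\frac{\log^2(2/\varepsilon)}{\varepsilon}\Big)^{n-1}$$
*generators. Its total memory, and its work per matrix and per input generator, are bounded in terms of $n$ and $\varepsilon$ alone.*

*Proof.* Set $\eta=8^{1-n}\varepsilon$. For $1\le a\le d\le n$, we show by induction on $r=d-a$ that $\mathrm C(d,a)$ has

- excess at most $8^r\eta\,H^a_G$, and
- size at most $(2q+4)^rM(n)$.

The case $r=0$ is Prop. 2. Let $r\ge1$. Both kinds of subordinate compressors satisfy the claim with $r-1$. Put $\alpha=8^{r-1}\eta$, so that $\eta\le\alpha\le1/8$.

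Let $G'$ consist of the current blocks, the carry, and all vectors ever passed to the lower compressor, taken without compression. Props. 3 and 4 give
$$h_{G'}\le h_G+6\alpha H^a_G. \tag{12}$$
To bound the excess of the lower compressor, we need to control $H^a_{G'}$. For every list $F$,
$$H^a_F(y)=\sum_{j<a}h_F(y_je_j)+h_F(\tilde y).$$
At each of the arguments $y_je_j$ and $\tilde y$, the functions $H^a_G$ and $h_G$ agree. Applying (12) to these arguments separately yields
$$H^a_{G'}\le(1+6\alpha)H^a_G\le2H^a_G .$$
The input of the lower compressor is a sublist of $G'$, so its excess is at most $2\alpha H^a_G$. Together with (12), the total excess is at most $8\alpha H^a_G$, as claimed.

If the subordinate compressors have size $S\ge1$, then $\mathrm C(d,a)$ has size at most
$$(q+1)(S+1)+1+S\le(2q+4)S.$$
This completes the induction.

Since $H^1_G=h_G$, the compressor $\mathrm C(n,1)$ has excess at most $\varepsilon h_G$. Through (7), it defines a propagation method with wrapping factor $1+\varepsilon$. Condition (2) holds because splits and merges only enlarge the zonotope. We have
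$$q=O\big(n\log(2/\varepsilon)\big),\qquad Q=O\big(8^nn\,\varepsilon^{-1}\log(2/\varepsilon)\big),$$
which gives the bound on $m(n,\varepsilon)$.

Besides the generators and $\Phi_k$, each active compressor stores only a basis, running sums, and a queue of at most $q+1$ blocks. The recursion has depth $n-1$, and an insertion causes a bounded number of insertions at the next level. Memory and work are therefore bounded as stated. ∎

## VI. Lower Bounds

The following two results are proved in the Appendix. The first shows that a finite wrapping factor is not available for every set representation, however well the method is tuned.

**Proposition 5 (Ellipsoids).** *Let $A_k=\operatorname{diag}(1/2,1)$, $\mathcal X^0=\{0\}\times[-1,1]$, and $\mathcal U_k=[-1,1]\times\{0\}$. If a sequence of ellipsoids satisfies (2) and $\widehat{\mathcal R}_k\subseteq K\mathcal R_k$ for $1\le k\le N$, then*
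$$10K^2\ln K\ge N.$$

The second shows that the form of the bound in Theorem 2 is forced for methods that split and merge generators.

**Proposition 6 (Size of compressors).** *Let $n\ge2$ and $K>1$. A compressor in $\mathbb R^n$ of size $m$ with $h_{\widehat G}\le Kh_G$ for all inputs satisfies*
$$m\ge\tfrac12\big(1-(2K-1)^{-2}\big)^{-(n-1)/2}.$$
*In particular, $m\ge\frac12e^{(n-1)/(8K^2)}$, and $m\ge\frac12(4\varepsilon)^{-(n-1)/2}$ if $K=1+\varepsilon$.*

For this class of methods, the best exponent of $1/\varepsilon$ thus lies between $(n-1)/2$ and $n-1$.

## VII. Automated Verification

### A. Continuous-Time Systems

Let $\mathcal R(t)$ be the reachable set of $\dot x=A(t)x+B(t)u+p(t)$ with zonotopic initial and input sets. On any time grid,
$$\mathcal R(t_{k+1})=A_k\mathcal R(t_k)\oplus\mathcal P_k,$$
where $A_k$ is the state transition matrix and $\mathcal P_k$ is the particular solution for one step. Suppose that a discretization provides zonotopes $\mathcal U_k^-\subseteq\mathcal P_k\subseteq\mathcal U_k^+$; for such schemes, see [1], [21], [22]. Let $\mathcal R_k^\pm$ be the sets obtained by propagating $\mathcal U_k^\pm$ without any reduction.

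**Corollary 1 (Reduction error).** *Two runs of the method from Theorem 2 yield zonotopes $\check{\mathcal R}_k\subseteq\mathcal R(t_k)\subseteq\widehat{\mathcal R}_k$ with at most $m(n,\varepsilon)$ generators each, such that for all $k$,*
$$d_H(\check{\mathcal R}_k,\widehat{\mathcal R}_k)\le d_H(\mathcal R_k^-,\mathcal R_k^+)+\varepsilon\operatorname{diam}(\mathcal R_k^+).$$

*Proof.* Take the outer set in (3) for the inputs $\mathcal U_k^+$ and the inner set in (3) for the inputs $\mathcal U_k^-$. Each lies between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$ times its unreduced counterpart, scaled about the center. It is therefore within distance $\frac\varepsilon2\operatorname{diam}(\mathcal R_k^+)$ of that counterpart. The triangle inequality gives the claim. ∎

In a refinement loop like that of [1], the step size can now be decreased and the horizon extended without raising the order or the relative reduction error. The inner-approximation requires no Minkowski difference, and the bound remains valid for reachable sets with empty interior.

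If the discretization converges at a time $t$, then refining it together with $\varepsilon$ decides safety at $t$ in two cases: when $\mathcal R(t)$ has positive distance from the unsafe set, and when it meets the interior of that set.

### B. Nonlinear Systems

Consider $x_{k+1}=f_k(x_k)+u_k$ in coordinates in which a reference trajectory is at the origin, and denote its reachable sets by $\mathcal N_k$. Assume that $\mathcal X^0$ and $\mathcal U_k$ are centered zonotopes in $\mathcal B_\sigma$, and that for all $x$ and $k$,
$$\|f_k(x)-A_kx\|\le L\|x\|^2,\qquad \sum_{i=0}^k\|A_{k-1}\cdots A_i\|\le\Gamma,$$
where the empty product is the identity. Such a $\Gamma$ exists if the linearization is uniformly exponentially stable.

We run a method with wrapping factor $K$ on the matrices $A_k$ and the inputs $\mathcal U_k\oplus L\rho_k^2[-1,1]^n$, where $\rho_k$ is the Euclidean radius of the bounding box of $\widehat{\mathcal R}_k$.

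**Corollary 2 (Accuracy for all time).** *If $4n^{3/2}LK^2\Gamma^2\sigma\le1$, then for all $k$ we have $\mathcal N_k\subseteq\widehat{\mathcal R}_k\subseteq\mathcal B_{2K\Gamma\sigma}$ and*
$$d_H(\mathcal N_k,\widehat{\mathcal R}_k)\le(K-1)\Gamma\sigma+8n^{3/2}LK^3\Gamma^3\sigma^2 .$$

*Proof.* The added box covers the linearization error, so (2) gives $\mathcal N_k\subseteq\widehat{\mathcal R}_k$ by induction.

Put $r=2K\Gamma\sigma$ and $\vartheta=n^{3/2}Lr^2$, so that $\vartheta\le\sigma$. Let $\mathcal R_k\subseteq\mathcal B_{\Gamma\sigma}$ be the reachable set of the linearization with the original inputs. If $\widehat{\mathcal R}_i\subseteq\mathcal B_r$ for all $i<k$, then $\rho_i\le\sqrt n\,r$, and the added boxes lie in $\mathcal B_\vartheta$. Hence
$$\widehat{\mathcal R}_k\subseteq K\mathcal R_k\oplus\mathcal B_{K\Gamma\vartheta}\subseteq\mathcal B_r,$$
and by induction this holds for all $k$.

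A nonlinear and a linear trajectory with the same initial state and inputs differ by at most $\Gamma Lr^2\le\Gamma\vartheta$. Every point of $\widehat{\mathcal R}_k$ is therefore within $(K-1)\Gamma\sigma+(K+1)\Gamma\vartheta$ of $\mathcal N_k$. Using $K+1\le2K$ gives the stated bound. ∎

## VIII. Example

The following example shows why the new generator must count more than once in (4). Let $A_k=I$, start with $l_1=(2,1)^\top$ and $l_2=(0,1)^\top$, and insert $g=(1,0)^\top$ in every step. The exact half-width in the second coordinate is always $2$.

The natural choice $\lambda=\mu=1$ also yields a valid enclosure. Before the $t$-th insertion it has $l_1=(t+1,1)^\top$, and the insertion lengthens $l_2$ by $2/(t+2)$. After $N$ steps, the half-width is
$$2+\sum_{t=1}^N\frac2{t+2},$$
which diverges. This reflects the failure of Hardy's inequality for running averages in $\ell_1$.

With (4), we instead have $l_1=(t+1,1/t)^\top$ before the $t$-th insertion. The half-width after $N$ steps is
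$$\frac1{N+1}+1+\sum_{t=1}^N\frac{3t+2}{t(t+1)(t+2)}=3-\frac2{N+2},$$
so the overestimation in this direction stays below a factor of $3/2$.

## IX. Discussion

The dependence on the horizon is removed at an exponential price in the dimension. Alg. 1 is cheap, but its guaranteed factor is large. Theorem 2 establishes that any accuracy is attainable at bounded order, but its constants are too large for direct use, and we report no numerical experiments. For moderate horizons in high dimension, repeated sparsification [14], [16] needs far fewer generators.

Prop. 6 excludes a constant factor with polynomially many generators only for methods that split and merge. We do not know whether polynomially many generators allow a horizon-independent factor that is polynomial in $n$.

Our memory bounds count real numbers, and we have not analyzed floating-point implementations. Theorem 2 also assumes invertible matrices, whereas Theorem 1 does not.

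## X. Conclusion

The wrapping effect in linear time-varying systems can be bounded for all time with fixed memory. A single parallelotope follows the exact reachable set within a factor that depends only on the dimension. For invertible system matrices, zonotopes of bounded order follow it within any prescribed relative error. Both guarantees are deterministic, need no stability assumption, and provide inner- as well as outer-approximations.

## Appendix: Additional Proofs

*Proof of Prop. 5.* Let $w_k(y)=\sqrt{y^\top S_ky}$ be the half-width of the $k$-th ellipsoid in direction $y$, and let $a_k$ and $b_k$ be the diagonal entries of $S_k$. From (2) we obtain $b_0\ge1$ and
$$w_{k+1}(y)\ge w_k(y_1/2,\,y_2)+|y_1|.$$
Since $\mathcal R_k\subseteq[-2,2]\times[-1,1]$, we have $a_k\le4K^2$ and $b_k\le K^2$ for $1\le k\le N$.

Average over the two directions $y=(\pm s,1)$ with $s>0$. By the convexity of $w_k$, the average of $w_{k+1}$ is at least $\sqrt{b_k}+s$. The average of $w_{k+1}^2$ equals $a_{k+1}s^2+b_{k+1}$. Thus, for $k<N$,
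$$4K^2s^2+b_{k+1}\ge b_k+2s\sqrt{b_k}.$$
Choosing $s=\sqrt{b_k}/(4K^2)$ gives $b_{k+1}\ge b_k\big(1+1/(4K^2)\big)$. As $K\ge1$, we conclude that $K^2\ge b_N\ge e^{N/(5K^2)}$, which is the claim. ∎

*Proof of Prop. 6.* Let the input $G$ consist of unit vectors. Let $v_1,\dots,v_m$ be unit vectors that include the directions of all stored generators, and define
$$\nu(x)=\inf\Big\{\sum_j|c_j|\ :\ x=\sum_jc_jv_j\Big\}.$$
This function is subadditive and absolutely homogeneous, so splits and merges never decrease its sum over a list. Consequently,
$$\sum_{g\in G}\nu(g)\le\sum_{z\in\widehat G}\nu(z)\le\sum_{z\in\widehat G}\|z\|\le K|G|,$$
where the last step follows by integrating $h_{\widehat G}\le Kh_G$ over the unit sphere.

For a unit vector $g$, we have $\nu(g)\ge1/\max_j|v_j^\top g|\ge1$. By Markov's inequality applied to $\nu-1$, at least half of the inputs satisfy $\nu(g)\le2K-1$. Each of them lies in one of the $m$ double caps
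$$\{g:|v_j^\top g|\ge\tau\},\qquad \tau=1/(2K-1).$$

A single cap is a graph over a ball of radius $s=\sqrt{1-\tau^2}$ in $\mathbb R^{n-1}$. Its area is
$$s^{n-1}\int_{\|x\|\le1}\big(1-s^2\|x\|^2\big)^{-1/2}\,dx,$$
which is at most $s^{n-1}$ times the area of a hemisphere. A double cap therefore has normalized measure at most $s^{n-1}$.

Double caps have finite VC dimension. By the uniform law of large numbers [23], for each $\zeta>0$ we can choose $G$ such that every double cap with parameter $\tau$ contains at most a fraction $s^{n-1}+\zeta$ of it. Then $m(s^{n-1}+\zeta)\ge1/2$, and letting $\zeta\to0$ proves the first bound. The other two follow from $1-\tau^2\le e^{-1/(4K^2)}$ and $1-(1+2\varepsilon)^{-2}\le4\varepsilon$. ∎
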